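\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}_c(M)}
\newcommand{\FK}[1]{(\mathbf{RFK})_{#1}}
\newcommand{\Db}[1]{(\mathbf{D})_{#1}}
\newcommand{\RD}{(\mathbf{RD})^{\nu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
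\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Trace inequalities and the negative spectrum\\ of Schr\"odinger operators on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a complete weighted manifold with a relative Faber--Krahn inequality, we determine, up to a multiplicative factor, the best constant in the $L^q$ trace inequality of an arbitrary Radon measure. No Poincar\'e inequality is assumed, and among non-compact doubling manifolds the hypothesis is necessary. We then show that the number of negative eigenvalues of a Schr\"odinger operator is controlled, from above and from below, by the number of disjoint unstable annuli. This gives explicit two-sided estimates for the bottom of the spectrum and for all the Lieb--Thirring sums. We also characterize the $L^q$ Hardy inequality.
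\end{abstract}

\section{Introduction}

The Fefferman--Phong inequality \cite{FP,F} states that, for $p>1$ and $V\ge0$ on $\R^n$,
\begin{equation}\label{eq:FP}
\int V\psi^2\le C_pN_p(V)\int|\nabla\psi|^2,\qquad N_p(V)=\sup_{x,r}\,r^2\Big(\fint_{B(x,r)}V^p\Big)^{1/p}.
\end{equation}
Lansade \cite{L} extended it to complete weighted manifolds satisfying a relative Faber--Krahn inequality. He deduced an upper and a lower bound for the bottom of the spectrum of $\Delta-V$. These bounds do not match, since one involves the means of $V^p$ and the other those of $V$.

In $\R^n$, the Morrey condition was weakened by Chang, Wilson and Wolff \cite{CWW}. Kerman and Sawyer \cite{KS} replaced it with a necessary and sufficient testing condition; see also \cite{MV}, and \cite{SWZ} for potential operators on spaces of homogeneous type. On manifolds, the closest result is due to Carron and Lansade \cite[Section 3]{CL}. They prove that a testing condition on balls is \emph{sufficient} for the $L^2$ trace inequality under the relative Faber--Krahn inequality. To go further they assume Poincar\'e inequalities, which bound the heat kernel from below. Poincar\'e inequalities are also assumed in the recent work \cite{Do} on measure potentials.

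Our first aim is to find the best constant in the trace inequality, up to a factor, under the Faber--Krahn hypothesis alone. We do this for every measure, every scale and every exponent $q\in(1,\infty)$. A pointwise comparison of kernels cannot give such a result (see Section \ref{sec:examples}), and we do not use the heat kernel.

Our second aim is to pass from the first eigenvalue to all of them. In $\R^n$, eigenvalues are estimated in \cite{F,KS} by counting cubes. On manifolds, Korevaar \cite{Ko} and Grigor'yan, Netrusov and Yau \cite{GNY} bound the number of eigenvalues from below by constructing test functions on disjoint annuli. We prove a converse: up to constants, disjoint annuli detect the whole negative spectrum.

\subsection{Definitions and notations}

Throughout, $(M,g,\mu)$ is a complete connected Riemannian manifold without boundary, with a measure $\mu$ of smooth positive density. Its non-negative Laplacian is $\Delta$. A ball $B=B(x,r)$ is open and comes with its centre and its radius $r_B=r$, and $\Lambda B=B(x,\Lambda r)$. We write $\Lip$ for the space of real Lipschitz functions with compact support; smooth functions would give the same trace constants and eigenvalues. Radon measures are non-negative unless we call them signed, and $\sigma_E$ is the restriction of $\sigma$ to $E$. We fix $q\in(1,\infty)$ and put $q'=q/(q-1)$.

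\begin{definition}
Let $R\in(0,\infty]$. We say that $M$ satisfies $\FK{q,R}$ if there are $b,\eta>0$ such that, for every ball $B$ with $r_B\le R$ and every $\psi\in\Lip$ vanishing outside $B$,
\begin{equation}\label{eq:FK}
\int_M|\psi|^q\dd\mu\le\frac{r_B^q}{b}\Big(\frac{\mu(\{\psi\ne0\})}{\mu(B)}\Big)^{q/\eta}\int_M|\nabla\psi|^q\dd\mu .
\end{equation}
When $R=\infty$ we write $\FK q$. This forces $M$ to be non-compact.
\end{definition}

For $q=2$ these are the hypotheses of \cite{L}. They imply the corresponding ones for every $q\ge2$: apply \eqref{eq:FK} to $|\psi|^{q/2}$ and use H\"older's inequality. Parabolic characterizations of $\FK q$ are given in \cite{G} for $q=2$ and in \cite{S} for all $q$.

Let $\|\psi\|_{q,R}^q=\int_M(|\nabla\psi|^q+R^{-q}|\psi|^q)\dd\mu$. The \emph{trace constant} $T_{q,R}(\sigma)\in[0,\infty]$ of a Radon measure $\sigma$ is the best constant in
\[
\int_M|\psi|^q\dd\sigma\le T_{q,R}(\sigma)\,\|\psi\|_{q,R}^q,\qquad\psi\in\Lip.
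\]
The \emph{Wolff potential} and the \emph{testing constant} of $\sigma$ are
\begin{gather*}
W_{q,R}\,\sigma(x)=\int_0^R\Big(\frac{r^q\sigma(B(x,r))}{\mu(B(x,r))}\Big)^{q'-1}\frac{\mathrm dr}{r},\\
K_{q,R}(\sigma)=\sup_{r_B\le R,\ \sigma(B)>0}\Big(\frac1{\sigma(B)}\int_BW_{q,R}\,\sigma_B\dd\sigma\Big)^{q-1},
\end{gather*}
with $K_{q,R}(0)=0$. The testing constant is homogeneous of degree one in $\sigma$, and it involves $\mu$ only through the volumes of balls. We omit the index $q$ from $T$ and $K$ when $q=2$. The Morrey norm is
\[
N_{p,q,R}(V)=\sup_{r_B<R}r_B^q\Big(\fint_BV^p\dd\mu\Big)^{1/p}.
\]

The \emph{index} of a quadratic form on $\Lip$ is the supremum of the dimensions of the subspaces on which it is negative definite. For a signed Radon measure $\sigma$, we let $\cN(\sigma)$ be the index of
\[
Q_\sigma(\psi)=\int_M|\nabla\psi|^2\dd\mu-\int_M\psi^2\dd\sigma .
\]
We let $\lambda_1\le\lambda_2\le\cdots$ be the min-max values of $Q_\sigma(\psi)/\|\psi\|_2^2$, which may equal $-\infty$. Thus
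\[
\cN_R(\sigma):=\cN(\sigma-R^{-2}\mu)=\card\{j:\lambda_j<-R^{-2}\}.
\]
When $Q_\sigma$ is closable and bounded below, this is the dimension of the spectral subspace of $\Delta-\sigma$ for $(-\infty,-R^{-2})$.

An \emph{annulus} is a set $A=A(x,\alpha,\beta)=\{y:\alpha\le d(x,y)\le\beta\}$ with $0\le\alpha<\beta<\infty$, so closed balls are annuli. We put $\Lambda A=A(x,\alpha/\Lambda,\Lambda\beta)$. The annulus $A$ is \emph{unstable} for $\sigma$ if $Q_\sigma(\psi)<0$ for some $\psi\in\Lip$ supported in $A$. We let $\cA(\sigma)$ be the supremum of the cardinalities of the families of unstable annuli whose doubles $2A$ are pairwise disjoint.

Finally, $\mu$ satisfies the reverse doubling property $\RD$ \emph{at $x$} if, for some $a>0$,
\[
\mu(B(x,r'))\ge a\,(r'/r)^\nu\mu(B(x,r))\qquad\text{for all }0<r\le r'.
\]
It satisfies $\RD$ if this holds at all points with the same $a$.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $q,b,\eta$, and $X\asymp Y$ means $cY\le X\le CY$.

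\subsection{Statements of the results}

\begin{theorem}\label{th:trace}
Let $1<q<\infty$ and $0<R\le\infty$, and assume $\FK{q,R}$. Then, for every Radon measure $\sigma$,
\[
c\,K_{q,R}(\sigma)\le T_{q,R}(\sigma)\le C\,K_{q,R}(\sigma).
\]
\end{theorem}

For $q=2$, $R=\infty$ and $\sigma=V\mu$, the upper bound is a variant of the sufficient condition of \cite{CL}. The theorem implies the following Chang--Wilson--Wolff condition. The case $q=2$ of \eqref{eq:Morrey} is Theorems 1.1 and 1.2 of the arXiv version of \cite{L}.

\begin{corollary}\label{cor:CWW}
Assume $\FK{q,R}$. Let $\varphi:[1,\infty)\to[1,\infty)$ be non-decreasing, with $J=\int_1^\infty\varphi(t)^{1-q'}\frac{\mathrm dt}t<\infty$. If $V\ge0$ satisfies
\[
\int_{B\cap\{r_B^qV>1\}}r_B^qV\,\varphi(r_B^qV)\dd\mu\le\mu(B)\qquad\text{whenever }r_B<R,
\]
then $T_{q,R}(V\mu)\le C(1+J)^{q-1}$. In particular, for all $p>1$ and $V\ge0$,
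\begin{equation}\label{eq:Morrey}
T_{q,R}(V\mu)\le C\Big(\frac p{p-1}\Big)^{q-1}N_{p,q,R}(V).
\end{equation}
\end{corollary}

Among doubling manifolds the hypothesis cannot be weakened, even for \eqref{eq:Morrey}.

\begin{theorem}\label{th:converse}
If $M$ is non-compact and $\mu$ is doubling, the following are equivalent.
\begin{enumerate}
\item $M$ satisfies $\FK q$ for some $b,\eta$.
\item There is $C$ such that $T_{q,R}(\sigma)\le CK_{q,R}(\sigma)$ for all $R$ and $\sigma$.
\item There are $p>1$ and $C$ such that $T_{q,R}(V\mu)\le CN_{p,q,R}(V)$ for all $R$ and $V\ge0$.
\end{enumerate}
\end{theorem}

Our second main result concerns the whole negative spectrum. It makes no assumption on the potential, not even on its sign.

\begin{theorem}\label{th:index}
Assume $\FK2$. Then, for every signed Radon measure $\sigma$ and every $\eps\in(0,1]$,
\[
\cA(\sigma)\le\cN(\sigma)\le C\eps^{-\eta/2}\,\cA\big((1+\eps)\sigma\big).
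\]
\end{theorem}

The factor $1+\eps$ cannot be removed: by Proposition \ref{pr:counter}, no bound $\cN(\sigma)\le C\cA(\sigma)$ holds on $\R^5$, even for bounded non-negative potentials. We do not know whether the power of $\eps$ is optimal.

Together, Theorems \ref{th:trace} and \ref{th:index} give explicit estimates. Let $n_r(\sigma)$ be the largest number of pairwise disjoint balls $B$ of radius $r$ with $K_r(\sigma_B)>1$. Let $\cK_R(\sigma)$ be the largest number of annuli $A$ with pairwise disjoint doubles and $K_R(\sigma_A)>1$. Both numbers may be infinite.

\begin{theorem}\label{th:spectrum}
Assume $\FK2$, and let $\sigma$ be a non-negative Radon measure.
\begin{enumerate}
\item The bottom of the spectrum satisfies
\[
\sup_{0<R<\infty}\frac{cK_R(\sigma)-1}{R^2}\le-\lambda_1\le\sup_{0<R<\infty}\frac{CK_R(\sigma)-1}{R^2}.
\]
\item For every $\gamma>0$, with $c_\gamma,C_\gamma$ depending also on $\gamma$,
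\[
c_\gamma\sum_{k\in\Z}4^{k\gamma}n_{2^{-k}}(c\sigma)\le\sum_{\lambda_j<0}|\lambda_j|^\gamma\le C_\gamma\sum_{k\in\Z}4^{k\gamma}n_{2^{-k}}(C\sigma).
\]
\item For every $R\in(0,\infty]$, we have $\cN_R(\sigma)\le C\,\cK_R(C\sigma)$.
\end{enumerate}
Moreover, there is $c_0>0$ such that $\cK_R(c_0\sigma)\le\cN_R(\sigma)$ for all $\sigma\ge0$ and all $R\in(0,\infty]$ if and only if $\mu$ satisfies $\RD$ for some $\nu>2$.
\end{theorem}

Two-sided spectral estimates in terms of other quantities are known on the line \cite{FNR} and, through the landscape function, on $\R^n$ \cite{BFS}.

\subsection{$L^q$ Hardy inequality}

\begin{theorem}\label{th:Hardy}
Assume $\FK q$ and let $o\in M$. There is a constant $H$ such that
\begin{equation}\label{eq:Hardy}
\int_M\frac{|\psi|^q}{d(o,\cdot)^q}\dd\mu\le H\int_M|\nabla\psi|^q\dd\mu\qquad\text{for all }\psi\in\Lip
\end{equation}
if and only if $\mu$ satisfies $\RD$ at $o$ for some $\nu>q$. In that case $H$ depends only on $q,b,\eta,a,\nu$.
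\end{theorem}

The inequality is proved in \cite{L} for $q=2$, with reverse doubling at every point; see also \cite{CGL}. The $L^q$ inequalities of \cite{Gr,Mi} assume Poincar\'e inequalities.

\subsection{Examples}\label{sec:examples}

A non-compact manifold with non-negative Ricci curvature, with its Riemannian measure, satisfies $\FK q$ for all $q>1$ (see \cite{S}). A lower bound on the Ricci curvature gives $\FK{2,R}$ for some $R$ (see \cite{L}).

The connected sum of two copies of $\R^n$, $n\ge3$, satisfies $\FK2$, and $\RD$ with $\nu=n$. So all our results with $q\ge2$ apply to it, although it does not satisfy the scale-invariant Poincar\'e inequality. For two points lying in different ends, at distance $r$ from the neck, the Green function is of order $r^{4-2n}$. The kernel of $W_{2,\infty}$ at these points is of order $r^{2-n}$, which is much larger.

\section{Some tools from harmonic analysis}\label{sec:tools}

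This section uses only the doubling property, and its constants depend only on $q$ and on the doubling constants.

\subsection{Properties of doubling measures}

We say that $\mu$ satisfies $\Db R$ if
\[
\mu(B(x,r))\le C(r/s)^\eta\mu(B(x,s))\qquad\text{for all }x\in M,\ 0<s\le r\le R.
\]
Since $M$ is a length space, this inequality then holds for $r\le100R$ with a larger constant \cite[Section 2.2]{L}. We use the following standard consequences freely. Two intersecting balls with comparable radii, at most $10R$, have comparable measures. A set of points at mutual distances at least $s$ (an \emph{$s$-separated} set) in a ball of radius $r\in[s,10R]$ has at most $C(r/s)^\eta$ elements. Under $\Db\infty$, the centred Hardy--Littlewood maximal operator $\cM$ is of weak type $(1,1)$. If in addition $M$ is non-compact, then $\RD$ holds for some $\nu>0$.

We also use a colouring argument. If each member of a countable family of sets meets at most $n$ others, the family splits into $n+1$ subfamilies of pairwise disjoint sets.

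\subsection{A discrete energy}\label{sec:nets}

Assume $\Db R$ with $R<\infty$. For $k\ge1$ let $r_k=4^{-k}R$. Let $\cB_k$ be the family of balls of radius $r_k$ centred at the points of a maximal $r_k/2$-separated subset of $M$; we call it the $k$-th generation. For $B\in\cB_k$, the balls $\frac12B$ cover $M$ and the balls $10B$ have bounded overlap. Let $\cB$ be the disjoint union of the $\cB_k$. For a ball $B$ and a Radon measure $\tau$, put
\[
\kappa_B=\frac{\mu(B)}{r_B^q},\qquad I(\tau)=\sum_{B\in\cB}\kappa_B^{1-q'}\tau(B)^{q'} .
\]
This is an analogue of the dyadic energy of Hedberg and Wolff \cite{HW}.

\begin{lemma}\label{lem:energy}
We have $\displaystyle I(\tau)\asymp\sum_{B\in\cB}\kappa_B^{1-q'}\tau(5B)^{q'}\asymp\int_MW_{q,R}\,\tau\dd\tau$.
\end{lemma}

\begin{proof}
The ball $5B$ is covered by the balls $B'$ of the same generation which meet it. There are boundedly many of them, they satisfy $\kappa_{B'}\asymp\kappa_B$, and each $B'$ occurs for boundedly many $B$. This gives the first comparison.

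If $x\in B\in\cB_k$ and $r_k<r\le4r_k$, then $\mu(B(x,r))\asymp\mu(B)$ and $B(x,r)\subset5B$. If moreover $r>2r_k$, then $B\subset B(x,r)$. The intervals $(r_k,4r_k]$ partition $(0,R]$. Integrating in $r$ and $x$, and summing over $B$, gives the second comparison.
\end{proof}

The next statement is a Carleson embedding. As $\sigma$ need not be doubling, we normalize averages by a larger ball, as in \cite{NTV}.

\begin{proposition}\label{pr:Carleson}
For every Radon measure $\sigma$ and every bounded Borel function $f\ge0$,
\[
I(f\sigma)\le CK_{q,R}(\sigma)^{q'-1}\int_Mf^{q'}\dd\sigma .
\]
\end{proposition}

\begin{proof}
Write $K=K_{q,R}(\sigma)$, and assume that it is finite. Let $f_B=\sigma(2B)^{-1}\int_Bf\dd\sigma$, with $f_B=0$ if $\sigma(2B)=0$. Let $w_B=\kappa_B^{1-q'}\sigma(2B)^{q'}$, so that $I(f\sigma)=\sum_Bw_Bf_B^{q'}$. Split $\cB$ into boundedly many classes, in each of which the balls of one generation are pairwise disjoint. It is enough to treat one class $\mathcal C$.

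Fix $t>0$. Going through the generations in order, select each $B\in\mathcal C$ with $f_B>t$ which meets no ball selected before. The selected balls $D$ are pairwise disjoint. Every $B\in\mathcal C$ with $f_B>t$ is selected, or meets a selected $D$ with $r_D\ge4r_B$. In both cases $2B\subset2D$ for some selected $D$. By Lemma \ref{lem:energy} and the definition of $K$,
\[
\sum_{B\in\mathcal C,\ f_B>t}w_B\le C\sum_DI(\sigma_{2D})\le CK^{q'-1}\sum_D\sigma(2D).
\]
For each selected $D$,
\[
t\sigma(2D)<\int_Df\dd\sigma\le\int_{D\cap\{f>t/2\}}f\dd\sigma+\frac t2\sigma(2D).
\]
Hence $\sum_D\sigma(2D)\le\frac2t\int_{\{f>t/2\}}f\dd\sigma$. We conclude by multiplying by $q't^{q'-1}$ and integrating in $t$.
\end{proof}

The following construction replaces the lower bound on the heat kernel.

\begin{proposition}\label{pr:majorant}
Let $(h_B)_{B\in\cB}$ be non-negative numbers, finitely many of which are non-zero. There is $\phi\in\Lip$ such that
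\[
\phi\ge\sum_Bh_B\one_B,\qquad\|\phi\|_{q,R}^q\le C\sum_B\kappa_Bh_B^q .
\]
\end{proposition}

\begin{proof}
Let $S=\sum\kappa_Bh_B^q$, $F=\sum h_B\one_B$ and $F^*=\sum h_B\one_{2B}$. Choose continuous functions $\xi_B$ with $\one_{2B}\le\xi_B\le\one_{3B}$, and let $G=\max_Bh_B\xi_B/r_B$. Then $\int G^q\dd\mu\le CS$. Let $d_G(x,y)$ be the infimum of the integrals of $G$ along the piecewise smooth curves joining $x$ and $y$. We claim that
\begin{equation}\label{eq:dG}
F(y)\le F^*(x)+C_0\,d_G(x,y)\qquad\text{for all }x,y\in M.
\end{equation}
Let $B\in\cB$ contain $y$. If $r_B>d(x,y)$, then $x\in2B$, so $h_B$ is counted in $F^*(x)$. If $r_B\le d(x,y)$, any curve from $y$ to $x$ has length at least $3r_B/4$ inside the shell $\{r_B/4<d(y,\cdot)<r_B\}$. This shell lies in $2B$, so the integral of $G$ over that part of the curve is at least $3h_B/4$. The shells of different generations are disjoint, and $y$ lies in boundedly many balls of each generation. This proves \eqref{eq:dG}.

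Put $\phi(x)=\sup_y\big(F(y)-C_0d_G(x,y)\big)$. Then $F\le\phi\le F^*$ and $|\phi(x)-\phi(x')|\le C_0d_G(x,x')$. As $G$ is bounded and continuous, $\phi\in\Lip$ and $|\nabla\phi|\le C_0G$ almost everywhere. Finally, by bounded overlap within each generation,
\[
\|\phi\|_q\le\|F^*\|_q\le C\sum_{k\ge1}\Big(\sum_{B\in\cB_k}h_B^q\mu(B)\Big)^{1/q}\le C\sum_{k\ge1}r_kS^{1/q}\le CRS^{1/q}.\qedhere
\]
\end{proof}

\subsection{Coverings by annuli}

In this subsection $M$ is non-compact and satisfies $\Db\infty$.

\begin{lemma}\label{lem:fat}
Let $y\in A=A(x,\alpha,\beta)$ and $0<s\le\beta$. Then $2A$ contains a ball $B(z,s/4)$ with $d(y,z)\le s$.
\end{lemma}

\begin{proof}
If $d(x,y)\ge s/2$, take $z=y$. Otherwise take any $z$ with $d(x,z)=s/2$. In both cases $z\in A$ and $d(x,z)\ge s/2$. On $B(z,s/4)$, the distance to $x$ then lies between $\frac12d(x,z)$ and $\frac32d(x,z)$.
\end{proof}

\begin{proposition}\label{pr:pierce}
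Let $\mathcal F$ be a family of annuli which does not contain $n+1$ pairwise disjoint members. There is a set $P\subset M$ with $\card P\le Cn$ which meets $2A$ for every $A\in\mathcal F$.
\end{proposition}

\begin{proof}
First let $\mathcal F$ be finite. We argue by induction on $n$; there is nothing to prove if $\mathcal F$ is empty. Take $A=A(x,\alpha,\beta)\in\mathcal F$ with $\beta$ minimal. Let $P_0$ be a maximal $\beta/4$-separated subset of $B(x,3\beta)$, so that $\card P_0\le C$. If $A'\in\mathcal F$ meets $A$, then $2A'$ meets $P_0$, by Lemma \ref{lem:fat} with $s=\beta$. Among the members of $\mathcal F$ which miss $A$, no $n$ are pairwise disjoint, so the induction hypothesis applies to them.

In general, let $\widehat M$ be the one-point compactification of $M$, and take $C$ to be an integer. For $A\in\mathcal F$, the points of $\widehat M^{Cn}$ having a coordinate in $2A$ form a closed set. By the finite case these sets have the finite intersection property, so they have a common point. Its coordinates lying in $M$ form $P$.
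\end{proof}

\begin{proposition}\label{pr:partition}
Let $P\subset M$ be finite and non-empty, and let $\Omega=M\setminus P$. There are a finite family $\mathcal X$ of locally Lipschitz functions on $\Omega$, and a family $\mathcal D$ of at most $C\card P$ balls, with the following properties.
\begin{enumerate}
\item $\sum_{\chi\in\mathcal X}\chi^2=1$ on $\Omega$, and $\sum_{\chi\in\mathcal X}|\nabla\chi|^2\le C\sum_{D\in\mathcal D}r_D^{-2}\one_D$ almost everywhere.
\item The balls $4D$, $D\in\mathcal D$, have bounded overlap.
\item If $\chi\in\mathcal X$ and $\psi\in\Lip$ is supported in $\Omega$, then $\chi\psi$ is supported in an annulus $A$ with $4A\cap P=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start from a Whitney partition of $\Omega$. Let $\rho=d(\cdot,P)$. Take a maximal family of points $z_i\in\Omega$ for which the balls $B(z_i,\rho_i/100)$ are pairwise disjoint, where $\rho_i=\rho(z_i)$. Let $D_i=B(z_i,\rho_i/20)$. Since $\rho$ is $1$-Lipschitz, the balls $\frac12D_i$ cover $\Omega$. The balls $4D_i$ have bounded overlap and form a locally finite family in $\Omega$. So there are Lipschitz functions $\phi_i$, compactly supported in $D_i$, with $\sum\phi_i^2=1$ on $\Omega$ and $|\nabla\phi_i|\le C/\rho_i$.

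Let $P_i=\{p\in P:d(z_i,p)\le20\rho_i\}$. Call $i$ \emph{thick} if $\diam P_i\ge\rho_i/20$, and \emph{thin} otherwise. We let $\mathcal D$ consist of the $D_i$ with $i$ thick, so that property 2 holds. We let $\mathcal X$ consist of the $\phi_i$ with $i$ thick, and of the functions
\[
\chi_S=\Big(\sum_{i\text{ thin},\ P_i=S}\phi_i^2\Big)^{1/2},
\]
where $S$ runs over the subsets of $P$ which occur as $P_i$ for a thin $i$.

\emph{The number of thick indices.} The argument is of the kind used for well-separated pair decompositions \cite{HM}. Enumerate $P$ so that each $p_l$, $l\ge2$, is as far as possible from $\{p_1,\dots,p_{l-1}\}$. Let $\delta_l$ be this distance, and $\delta_1=\infty$. The sequence $(\delta_l)$ is non-increasing. If $i$ is thick, there are $p,p'\in P_i$ with $s=d(p,p')\in[\rho_i/20,40\rho_i]$. Let $L$ be the last index with $\delta_L\ge s/4$. Each of $p,p'$ is at distance less than $s/4$ from a point of $\{p_1,\dots,p_L\}$. These two points are distinct and at distance at most $3s/2$. So the later one, $p_l$, satisfies $s/4\le\delta_l\le3s/2$. Thus $\rho_i\asymp\delta_l$ and $d(z_i,p_l)\le C\delta_l$. As the balls $B(z_i,\rho_i/100)$ are disjoint, each $l$ arises from boundedly many $i$. Hence $\card\mathcal D\le C\card P$.

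\emph{Property 1.} The set $P_i$ contains a point at distance $\rho_i$ from $z_i$. Hence, for $i$ thin,
\begin{equation}\label{eq:thin}
0.95\rho_i<d(y,p)<1.1\rho_i\qquad(y\in D_i,\ p\in P_i).
\end{equation}
If $i,j$ are thin and $D_i\cap D_j\ne\emptyset$, then $\rho_i<2\rho_j$, and \eqref{eq:thin} gives $P_i\subset P_j$. By symmetry $P_i=P_j$. Therefore, near a point of $\Omega$ lying in no ball of $\mathcal D$, one function of $\mathcal X$ equals $1$ and the others vanish. On a ball $D_i\in\mathcal D$ we have $\sum_\chi|\nabla\chi|^2\le\sum_j|\nabla\phi_j|^2\le C\rho_i^{-2}$.

\emph{Property 3.} For $\chi=\phi_i$ take $A=A(z_i,0,\rho_i/20)$. For $\chi=\chi_S$, fix $p\in S$. If $i$ is thin and $P_i=S$, then $\diam S<\rho_i/20$ and $d(p,P\setminus S)>18\rho_i$, where $d(p,\emptyset)=\infty$. By \eqref{eq:thin}, the compact support of $\chi_S\psi$ lies in the open set
\[
\{y:4\diam S<d(p,y)<\tfrac14d(p,P\setminus S)\}.
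\]
So it lies in some $A=A(p,\alpha,\beta)$ with $\alpha/4>\diam S$ and $4\beta<d(p,P\setminus S)$. Then $4A$ misses $P$.
\end{proof}

\section{Relative Faber--Krahn inequality and estimates on Lipschitz functions}

\subsection{Faber--Krahn and doubling}

The following fact is known \cite{G,S}. We recall the argument to cover finite $R$.

\begin{lemma}
$\FK{q,R}$ implies $\Db R$, with the same $\eta$.
\end{lemma}

\begin{proof}
Fix $x$ and $r\le R$. For $s\le r$ let $w(s)=(r/s)^\eta\mu(B(x,s))/\mu(B(x,r))$. Applying \eqref{eq:FK} in $B(x,r)$ to $(s-d(x,\cdot))_+$ gives
\[
w(s/2)\le2^{q+\eta}b^{-1}w(s)^{1+q/\eta}.
\]
If we had $2^{q+\eta}b^{-1}w(s)^{q/\eta}<1$, then $w(2^{-j}s)$ would decay doubly exponentially in $j$. This is impossible, because $\mu(B(x,t))$ is of order $t^{\dim M}$ as $t\to0$. So $w(s)\ge c$.
\end{proof}

\subsection{A one-sided estimate for quantiles}

For $\theta\in(0,1)$, a Lipschitz function $u\ge0$ and a ball $B$, define
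\[
m(B)=\min\{t\ge0:\mu(B\cap\{u>t\})\le\theta\mu(B)\}.
\]
Then $\mu(B\cap\{u\ge m(B)\})\ge\theta\mu(B)$ and $\inf_Bu\le m(B)\le\sup_Bu$.

Without a Poincar\'e inequality, $m$ may drop when we pass to a smaller ball, at almost no cost in energy. The next lemma says that it cannot rise in this way. Level-set iterations of this kind go back to De Giorgi, and to Kilpel\"ainen and Mal\'y \cite{KM} for Wolff potentials.

\begin{lemma}\label{lem:step}
Assume $\FK{q,R}$. There is $\theta\in(0,1)$, depending only on $q,b,\eta$, with the following property. Let $B,\widehat B$ be balls with $2B\subset\widehat B$ and $r_{\widehat B}=4r_B\le R$. If $m(\widehat B)\le s<t\le m(B)$, then
\[
\kappa_B(t-s)^q\le C\int_{2B\cap\{s<u<t\}}|\nabla u|^q\dd\mu .
\]
\end{lemma}

\begin{proof}
Let $f=\min\big(1,(u-s)_+/(t-s)\big)$. Let $\xi$ be a $1/r_B$-Lipschitz function with $\one_B\le\xi\le\one_{2B}$. The function $f\xi$ vanishes outside $2B\cap\{u>s\}$, a set of measure at most $\theta\mu(\widehat B)$. It equals $1$ on $B\cap\{u\ge t\}$, a set of measure at least $\theta\mu(B)$. We apply \eqref{eq:FK} in $\widehat B$ and use $\mu(\widehat B)\le C\mu(B)$. This gives
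\[
\theta\mu(B)\le C_1\theta^{q/\eta}\Big(r_B^q\int_{2B}|\nabla f|^q\dd\mu+\theta\mu(B)\Big),
\]
with $C_1$ independent of $\theta$. Choose $\theta$ with $C_1\theta^{q/\eta}\le1/2$ and absorb the last term. Since $|\nabla f|=(t-s)^{-1}|\nabla u|\one_{\{s<u<t\}}$ almost everywhere, the lemma follows.
\end{proof}

We keep this value of $\theta$ from now on.

\subsection{Domination by sums of characteristic functions}

We prove a converse to Proposition \ref{pr:majorant}. In $\R^n$, majorants of this type underlie Netrusov's approach to capacities; see \cite{AH}.

\begin{theorem}\label{th:domination}
Assume $\FK{q,R}$ with $R<\infty$, and let $\cB$ be as in Section \ref{sec:nets}. For every non-negative $u\in\Lip$ there are numbers $h_B\ge0$ such that
\[
u\le\sum_{B\in\cB}h_B\one_{4B}\quad\text{everywhere},\qquad\sum_{B\in\cB}\kappa_Bh_B^q\le C\|u\|_{q,R}^q .
\]
\end{theorem}

\begin{proof}
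For $B,D\in\cB$, write $D\succ B$ if $r_D>r_B$ and $2D\cap2B\ne\emptyset$. Each $B$ has finitely many such $D$. Put
\[
s_B=\max_{D\succ B}m(D),\qquad h_B=(m(B)-s_B)_+,
\]
with $s_B=0$ for $B\in\cB_1$.

For $B\in\cB_1$ we have $\theta\mu(B)h_B^q\le\int_Bu^q\dd\mu$. So the first generation contributes at most $CR^{-q}\|u\|_q^q$ to $\sum\kappa_Bh_B^q$. If $B\in\cB_k$ with $k\ge2$, its centre lies in $\frac12\widehat B$ for some $\widehat B\in\cB_{k-1}$. Then $2B\subset\widehat B$ and $m(\widehat B)\le s_B$. By Lemma \ref{lem:step},
\[
\kappa_Bh_B^q\le C\int_{E_B}|\nabla u|^q\dd\mu,\qquad E_B=2B\cap\{s_B<u<m(B)\}.
\]
The sets $E_B$ of different generations are disjoint. Indeed, if $y\in E_B\cap E_D$ with $r_D>r_B$, then $D\succ B$, and we get the contradiction $u(y)>s_B\ge m(D)>u(y)$. Within one generation the sets $E_B$ have bounded overlap. This proves the bound on $\sum\kappa_Bh_B^q$.

Now let $x\in B_0\in\cB$. Choose successively $B_{j+1}\succ B_j$ with $m(B_{j+1})=s_{B_j}$, until the first generation is reached. Since $m(B_j)\le h_{B_j}+s_{B_j}$, we have $m(B_0)\le\sum_jh_{B_j}$. The radii grow by a factor of at least $4$ at each step. So the distance from $x$ to the centre of $B_j$ is at most
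\[
2r_{B_j}+4\sum_{i<j}r_{B_i}<4r_{B_j}.
\]
Thus $m(B_0)\le\sum_Bh_B\one_{4B}(x)$. As the generation of $B_0$ tends to infinity, $m(B_0)$ tends to $u(x)$.
\end{proof}

\subsection{A Poincar\'e inequality up to finite index}

In this subsection we assume $\FK2$. By doubling, we can fix $\theta_1\in(0,1)$ such that $\theta_1\mu(2B)\le\theta\mu(B(x,r_B))$ for all balls $B$ and all $x\in B$.

\begin{lemma}\label{lem:small}
Let $B$ be a ball of radius $r$, and let $u\ge0$ be a Lipschitz function with $\mu(2B\cap\{u>0\})\le\theta_1\mu(2B)$. Then
\begin{gather}
u(x)^2\le Cr^2\cM\big(|\nabla u|^2\one_{2B}\big)(x)\qquad\text{for all }x\in B,\label{eq:pointwise}\\
\int_Bu^2\dd\mu\le Cr^2\int_{2B}|\nabla u|^2\dd\mu.\label{eq:small}
\end{gather}
\end{lemma}

\begin{proof}
Let $B_j=B(x,4^{-j}r)$. Then $m(B_0)=0$ and $m(B_j)\to u(x)$. By Lemma \ref{lem:step},
\[
m(B_{j+1})-m(B_j)\le C4^{-j}r\Big(\fint_{B_j}|\nabla u|^2\dd\mu\Big)^{1/2}.
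\]
Summing over $j$ gives \eqref{eq:pointwise}. For \eqref{eq:small} we use Maz'ya's truncation. Apply \eqref{eq:pointwise} to $\min((u-2^l)_+,2^l)$, with $l\in\Z$. The weak type $(1,1)$ of $\cM$ gives
\[
4^l\mu(B\cap\{u\ge2^{l+1}\})\le Cr^2\int_{2B\cap\{2^l<u<2^{l+1}\}}|\nabla u|^2\dd\mu,
\]
and we sum over $l$.
\end{proof}

The Poincar\'e inequality says that a function is close to one constant. It remains true under $\FK2$ if we allow a bounded number of constants.

\begin{proposition}\label{pr:several}
There are an integer $n_0$ and a constant $C_2$, depending only on $b,\eta$, with the following property. For every ball $B$, every $\ell\ge1$ and every Lipschitz map $\Psi=(\psi_1,\dots,\psi_\ell):M\to\R^\ell$, there is a set $Z\subset\R^\ell$ with $1\le\card Z\le n_0$ such that
\[
\int_B\dist(\Psi,Z)^2\dd\mu\le C_2r_B^2\int_{4B}|\nabla\Psi|^2\dd\mu,\qquad\text{where }|\nabla\Psi|^2=\sum_i|\nabla\psi_i|^2 .
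\]
\end{proposition}

\begin{proof}
We may assume that $\Psi$ is not constant on $4B$. Define $t>0$ by $t^2=\Lambda r_B^2\fint_{4B}|\nabla\Psi|^2\dd\mu$, with $\Lambda$ to be chosen. Call $z\in\R^\ell$ \emph{heavy} if
\[
\mu(4B\cap\{|\Psi-z|<t\})>\theta_1\mu(4B).
\]
A $2t$-separated set of heavy points has at most $1/\theta_1$ elements. Let $Z$ be a maximal one.

Suppose that $x\in2B$ and that $\Psi(x)$ is not heavy. Then \eqref{eq:pointwise} applies, on the ball $2B$, to $(t-|\Psi-\Psi(x)|)_+$. It gives $t^2\le Cr_B^2\cM(|\nabla\Psi|^2\one_{4B})(x)$. So these points $x$ form a set of measure at most $C\mu(4B)/\Lambda$. We fix $\Lambda$ so that this is at most $\theta_1\mu(2B)$. In particular $Z$ is not empty.

The function $u=(\dist(\Psi,Z)-2t)_+$ vanishes wherever $\Psi$ is heavy, so \eqref{eq:small} applies to it. We conclude from $|\nabla u|\le|\nabla\Psi|$ and $\dist(\Psi,Z)^2\le2u^2+8t^2$.
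\end{proof}

The index of a sum of quadratic forms is at most the sum of their indices. Indeed, on any finite-dimensional space, a form of index at most $n$ is non-negative on a subspace of codimension at most $n$.

\begin{theorem}\label{th:finite}
For every ball $B$ and every $\eps\in(0,1]$, the quadratic form
\[
\psi\mapsto\eps r_B^2\int_{4B}|\nabla\psi|^2\dd\mu-\int_B\psi^2\dd\mu
\]
has index at most $C\eps^{-\eta/2}$.
\end{theorem}

\begin{proof}
We first show that $F_B(\psi)=2C_2r_B^2\int_{4B}|\nabla\psi|^2\dd\mu-\int_B\psi^2\dd\mu$ has index less than $2n_0$. Otherwise $F_B$ is negative definite on a space of dimension $\ell=2n_0$. On this space $\int_B\psi^2\dd\mu$ is positive definite, so there is a basis $\Psi=(\psi_1,\dots,\psi_\ell)$ which is orthonormal in $L^2(B)$. Let $Z$ be given by Proposition \ref{pr:several}, and let $\Pi$ be the orthogonal projection of $\R^\ell$ onto $Z^\perp$. Then $|\Pi\Psi|\le\dist(\Psi,Z)$, and we reach the contradiction
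\[
n_0\le\operatorname{rank}\Pi=\int_B|\Pi\Psi|^2\dd\mu\le C_2r_B^2\sum_{i=1}^\ell\int_{4B}|\nabla\psi_i|^2\dd\mu<\frac\ell2=n_0 .
\]

Now let $s=c\sqrt\eps\,r_B$, with $c\le1/2$. Cover $B$ by the balls $B_j$ of radius $s$ centred at the points of a maximal $s$-separated subset of $B$. There are at most $C(r_B/s)^\eta$ of them. The balls $4B_j$ lie in $4B$, and their overlap is bounded independently of $c$. So, for $c$ small enough, the form in the statement is at least $\sum_jF_{B_j}$. This sum has index at most $C\eps^{-\eta/2}$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of the trace inequality (Theorem \ref{th:trace})}

We have $T_{q,\infty}=\sup_{R<\infty}T_{q,R}$ and, by monotone convergence, $K_{q,\infty}=\sup_{R<\infty}K_{q,R}$. Our constants do not depend on $R$, so we may assume $R<\infty$. Write $T=T_{q,R}(\sigma)$ and $K=K_{q,R}(\sigma)$.

For the upper bound, let $\psi\in\Lip$, $u=|\psi|$ and $\tau=u^{q-1}\sigma$. We apply in turn Theorem \ref{th:domination}, H\"older's inequality with Lemma \ref{lem:energy}, and Proposition \ref{pr:Carleson}:
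\begin{align*}
\int_Mu^q\dd\sigma\le\sum_Bh_B\tau(4B)&\le C\Big(\sum_B\kappa_Bh_B^q\Big)^{1/q}I(\tau)^{1/q'}\\
&\le C\|\psi\|_{q,R}\,K^{1/q}\Big(\int_Mu^q\dd\sigma\Big)^{1/q'}.
\end{align*}
The left-hand side is finite, so $T\le CK$.

For the lower bound, let $E$ be a ball and $\tau=\sigma_E$. Take a finite family $\cB'\subset\cB$. Put $h_B=(\tau(B)/\kappa_B)^{q'-1}$ for $B\in\cB'$, and $h_B=0$ otherwise. Then
\[
S:=\sum_{B\in\cB'}\kappa_B^{1-q'}\tau(B)^{q'}=\sum_Bh_B\tau(B)=\sum_B\kappa_Bh_B^q .
\]
With $\phi$ given by Proposition \ref{pr:majorant},
\[
S\le\int_E\phi\dd\sigma\le\sigma(E)^{1/q'}T^{1/q}\|\phi\|_{q,R}\le C\sigma(E)^{1/q'}T^{1/q}S^{1/q}.
\]
Since $\cB'$ is arbitrary, $I(\sigma_E)\le CT^{q'-1}\sigma(E)$. By Lemma \ref{lem:energy}, $K\le CT$.\qed

\subsection{Proof of Corollary \ref{cor:CWW} and Theorem \ref{th:converse}}

\begin{proof}[Proof of Corollary \ref{cor:CWW}]
Again we may assume $R<\infty$. Let $\omega(t)=t^{q'-1}$ for $t\le1$, and $\omega(t)=\varphi(t)^{1-q'}$ for $t>1$. Let $\sigma=V\mu$, let $E$ be a ball, and for $B\in\cB$ put $f=r_B^qV\one_E$. By Jensen's and H\"older's inequalities,
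\begin{align*}
\fint_Bf\one_{\{f\le1\}}\dd\mu&\le\Big(\fint_Bf\omega(f)\dd\mu\Big)^{1/q'},\\
\fint_Bf\one_{\{f>1\}}\dd\mu&\le\Big(\fint_Bf\varphi(f)\one_{\{f>1\}}\dd\mu\Big)^{1/q}\Big(\fint_Bf\omega(f)\dd\mu\Big)^{1/q'}.
\end{align*}
By hypothesis, the first factor in the second line is at most $1$. Therefore
\[
\kappa_B^{1-q'}\sigma_E(B)^{q'}=\kappa_B\Big(\fint_Bf\dd\mu\Big)^{q'}\le2^{q'}\int_{B\cap E}V\omega(r_B^qV)\dd\mu .
\]
For every $v\ge0$ we have $\sum_k\omega(r_k^qv)\le C(1+J)$. Indeed, the terms with $r_k^qv\le1$ form a geometric series, and $\omega$ is non-increasing and at most $1$ on $(1,\infty)$. Summing over $B$ gives $I(\sigma_E)\le C(1+J)\sigma(E)$. So $K_{q,R}(\sigma)\le C(1+J)^{q-1}$, and Theorem \ref{th:trace} applies.

For \eqref{eq:Morrey}, normalize $N_{p,q,R}(V)=1$ and take $\varphi(t)=t^{p-1}$. Then $J=(q-1)/(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:converse}]
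Theorem \ref{th:trace} shows that 1 implies 2. The bound on $K_{q,R}$ in the previous proof used only doubling, so 2 implies 3.

Assume 3. We may take the doubling order $\eta$ to be at least $pq$. Let $\psi\in\Lip$ vanish outside $B(x,r)$, and let $U=\{\psi\ne0\}$. Let $R=\Lambda r$ with $\Lambda\ge1$, and put $\vartheta=\mu(U)/\mu(B(x,R))$. If a ball $B$ with $r_B<R$ meets $U$, then
\[
\Big(\frac{\mu(U\cap B)}{\mu(B)}\Big)^{1/p}\le\Big(\frac{\mu(U\cap B)}{\mu(B)}\Big)^{q/\eta}\le C\vartheta^{q/\eta}\Big(\frac R{r_B}\Big)^q.
\]
Thus $N_{p,q,R}(\one_U)\le CR^q\vartheta^{q/\eta}$, and 3 gives
\[
\|\psi\|_q^q\le C\vartheta^{q/\eta}\big(R^q\|\nabla\psi\|_q^q+\|\psi\|_q^q\big).
\]
By reverse doubling, $\vartheta\le a^{-1}\Lambda^{-\nu}$ for some $a,\nu>0$. So we can fix $\Lambda$, independently of $x,r,\psi$, such that the last term is absorbed. Since $\vartheta\le\mu(U)/\mu(B(x,r))$, we obtain \eqref{eq:FK}.
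\end{proof}

\subsection{Proof of the index estimate (Theorem \ref{th:index})}

Functions with disjoint supports are orthogonal for $Q_\sigma$, so $\cA(\sigma)\le\cN(\sigma)$.

For the upper bound, let $\sigma'=(1+\eps)\sigma$, and assume that $n=\cA(\sigma')$ is finite. We have
\begin{equation}\label{eq:split}
(1+\eps)Q_\sigma(\psi)=Q_{\sigma'}(\psi)+\eps\int_M|\nabla\psi|^2\dd\mu .
\end{equation}
If $n=0$, no closed ball is unstable for $\sigma'$. Then $Q_{\sigma'}\ge0$, and so $\cN(\sigma)=0$.

Let $n\ge1$. Apply Proposition \ref{pr:pierce} to the doubles of the annuli which are unstable for $\sigma'$. We get a non-empty set $P$, with $\card P\le Cn$, which meets $4A$ for every such annulus $A$. Let $\mathcal X$ and $\mathcal D$ be given by Proposition \ref{pr:partition}. If $\psi\in\Lip$ is supported in $M\setminus P$, property 3 shows that $Q_{\sigma'}(\chi\psi)\ge0$ for every $\chi\in\mathcal X$. Since $\sum\chi^2=1$, the IMS localization formula gives
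\begin{equation}\label{eq:IMS}
Q_{\sigma'}(\psi)=\sum_\chi Q_{\sigma'}(\chi\psi)-\int_M\sum_\chi|\nabla\chi|^2\psi^2\dd\mu\ge-C_3\sum_{D\in\mathcal D}r_D^{-2}\int_D\psi^2\dd\mu .
\end{equation}
The resulting inequality extends to every $\psi\in\Lip$ which vanishes on $P$: apply it to $\operatorname{sign}(\psi)(|\psi|-\delta)_+$ and let $\delta\to0$. These functions form a subspace of codimension $\card P$. On this subspace, \eqref{eq:split}, \eqref{eq:IMS} and the bounded overlap of the balls $4D$ give
\[
(1+\eps)Q_\sigma(\psi)\ge C_3\sum_{D\in\mathcal D}r_D^{-2}\Big(c\,\eps r_D^2\int_{4D}|\nabla\psi|^2\dd\mu-\int_D\psi^2\dd\mu\Big).
\]
By Theorem \ref{th:finite},
\[
\cN(\sigma)\le\card P+C\eps^{-\eta/2}\card\mathcal D\le C\eps^{-\eta/2}n,
\]
which proves the theorem.\qed

\medskip
We now show that one cannot take $\eps=0$.

\begin{proposition}\label{pr:counter}
There is an absolute constant $C$ such that, for every $n$, some bounded, compactly supported $V\ge0$ on $\R^5$ satisfies $\cN(V\mu)\ge n$ and $\cA(V\mu)\le C$.
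\end{proposition}

\begin{proof}
Write $\R^5=\R^4_x\times\R_t$. Take distinct points $x_1,\dots,x_n$ in the open unit ball of $\R^4$. Let $f\ge0$ be a mollification of $\sum_j\delta_{x_j}$ at a small scale $s$, supported in that ball. Put $h=(\Delta+1)^{-1}f$, which is smooth and positive, and $U=f/h$. Then $(\Delta-U)h=-h$, so for every compactly supported Lipschitz function $v$,
\begin{equation}\label{eq:ground}
\int_{\R^4}\big(|\nabla(hv)|^2-Uh^2v^2\big)\dd x=\int_{\R^4}h^2\big(|\nabla v|^2-v^2\big)\dd x .
\end{equation}
Let $V(x,t)=U(x)\one_{[-4,4]}(t)$.

Fix cut-off functions $v_j$ with disjoint supports, such that $v_j=1$ near $x_j$. As $s\to0$, the integral $\int h^2|\nabla v_j|^2$ stays bounded. On the other hand $\int h^2v_j^2\to\infty$ by Fatou's lemma, because the kernel of $(\Delta+1)^{-1}$ has a singularity $|x|^{-2}\notin L^2_{loc}(\R^4)$. Since $(\pi/8)^2<1$, for small $s$ the form $Q_{V\mu}$ is negative on each of the functions $h(x)v_j(x)\cos(\pi t/8)\one_{[-4,4]}(t)$. So $\cN(V\mu)\ge n$.

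Applying \eqref{eq:ground} for each $t\in[-4,4]$ gives $Q_{V\mu}(\psi)\ge\int((\partial_t\psi)^2-\psi^2)$ for all $\psi$. This is non-negative if the support of $\psi$ has diameter at most $\pi$. So an unstable annulus has outer radius at least $1$. It also meets the support of $V$, which lies in $B(0,5)$. By Lemma \ref{lem:fat}, its double contains a ball of radius $1/4$ inside $B(0,7)$. The number of disjoint such balls is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{th:spectrum}}

\emph{Statement 1.} By Theorem \ref{th:trace}, it is enough to show that
\[
\sup_R\frac{T_R(\sigma)-1}{R^2}\le-\lambda_1\le L:=\sup_R\frac{2T_R(\sigma)-1}{R^2}.
\]
The functions $(r-d(x,\cdot))_+$, with $r\to\infty$, show that $\lambda_1\le0$. If $1<t<T_R(\sigma)$, some $\psi$ satisfies $\int\psi^2\dd\sigma>t\|\psi\|_{2,R}^2$, and then $\lambda_1<-tR^{-2}$. These two facts give the first inequality. For the second, note that $L\ge0$. If $R^{-2}>L$, then $T_R(\sigma)<1$, and so $\lambda_1\ge-R^{-2}$.

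\medskip
\emph{Statement 3.} By Theorem \ref{th:index} with $\eps=1$,
\begin{equation}\label{eq:NA}
\cN_R(\sigma)\le C\cA(2\sigma-2R^{-2}\mu).
\end{equation}
If $A$ is unstable for $2\sigma-2R^{-2}\mu$, there is $\psi$ supported in $A$ with
\begin{equation}\label{eq:unstable}
2\int_A\psi^2\dd\sigma>\|\psi\|_{2,R}^2 .
\end{equation}
Thus $T_R(\sigma_A)>1/2$, and $K_R(C\sigma_A)>1$ by Theorem \ref{th:trace}.

\medskip
\emph{Statement 2.} We prove that, for $R<\infty$,
\begin{equation}\label{eq:balls}
c\,n_R(c\sigma)\le\cN_R(\sigma)\le C\sum_{k\ge0}n_{2^{-k}R}(C\sigma).
\end{equation}
This is enough. Indeed, $\sum_{\lambda_j<0}|\lambda_j|^\gamma$ is comparable to $\sum_{k\in\Z}4^{k\gamma}\cN_{2^{-k}}(\sigma)$, with constants depending on $\gamma$, and $\sum_{k\le l}4^{k\gamma}\le C_\gamma4^{l\gamma}$.

Let $B$ be a ball of radius $R$ with $K_R(c\sigma_B)>1$. If $c$ is small, Theorem \ref{th:trace} provides $\psi$ with $\int_B\psi^2\dd\sigma>3\|\psi\|_{2,R}^2$. Let $\xi$ be a $1/R$-Lipschitz function with $\one_B\le\xi\le\one_{2B}$. Then $\|\xi\psi\|_{2,R}^2\le3\|\psi\|_{2,R}^2$, so $Q_{\sigma-R^{-2}\mu}(\xi\psi)<0$. From any finite family of disjoint balls of radius $R$, we can extract a fixed proportion for which the balls $3B$ are disjoint. This gives the first inequality in \eqref{eq:balls}.

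For the second, take a finite family of annuli as counted in \eqref{eq:NA}. Let $A=A(x,\alpha,\beta)$ be one of them, with $\psi$ as in \eqref{eq:unstable}. Let $k\ge0$ be the least integer such that $r=2^{-k}R\le\beta$. If $k\ge1$, then $A\subset B(x,2r)$, and \eqref{eq:FK} gives $\|\psi\|_{2,r}\le C\|\nabla\psi\|_2$. So in all cases $T_r(\sigma_A)\ge c$, and hence $K_r(\sigma_A)\ge c$. By the definition of $K_r$, there is a ball $B_A$ of radius $r$, meeting $A$, with $K_r(\sigma_{A\cap B_A})\ge c/2$. The trace constant is monotone in the measure, so Theorem \ref{th:trace} yields $K_r(C\sigma_{B_A})>1$.

By Lemma \ref{lem:fat}, $2A$ contains a ball of radius $r/4$ centred in $2B_A$, and the sets $2A$ are disjoint. So, among the annuli with a given $k$, each $B_A$ meets $B_{A'}$ for boundedly many $A'$. There are therefore at most $Cn_r(C\sigma)$ annuli with this $k$. This proves \eqref{eq:balls}.

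\medskip
\emph{The last assertion.} Assume $\RD$ with $\nu>2$. Given $A=A(x,\alpha,\beta)$, choose a Lipschitz function $\xi$ with $\one_A\le\xi\le\one_{2A}$ and $|\nabla\xi|\le2/d(x,\cdot)$. Theorem \ref{th:Hardy}, whose proof below relies only on \eqref{eq:Morrey}, gives $\|\xi\psi\|_{2,R}^2\le(2+8H)\|\psi\|_{2,R}^2$ for all $\psi$. If $c_0$ is small and $K_R(c_0\sigma_A)>1$, then Theorem \ref{th:trace} provides $\psi$ with $\int_A\psi^2\dd\sigma>(2+8H)\|\psi\|_{2,R}^2$. So $2A$ is unstable for $\sigma-R^{-2}\mu$. Hence $\cK_R(c_0\sigma)\le\cN_R(\sigma)$.

Conversely, assume this inequality for $R=\infty$. From here on, constants may depend on $c_0$. Let $B=B(x,r)$ and $\sigma=r^{-2}\mu_B$. By Theorem \ref{th:finite}, $\cN(\sigma)<n_1$ for an integer $n_1$ independent of $B$. Along a minimizing geodesic from $x$, we can place in $B$ a family of $n_1$ closed balls of radius $r/(10n_1)$ with disjoint doubles. One of them, $A$, must satisfy $K_\infty(\sigma_A)\le1/c_0$. For $y\in A$ and $s>2r$ we have $A\subset B(y,s)$. Testing $\sigma_A$ on $B$ and using doubling, we get
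\[
K_\infty(\sigma_A)\ge c\,\frac{\mu(B)}{r^2}\,\Gamma(r),\qquad\text{where }\Gamma(r)=\int_r^\infty\frac{s\dd s}{\mu(B(x,s))}.
\]
Thus $\Gamma(r)\le C_4r^2/\mu(B(x,r))$ for all $r$. The right-hand side equals $-C_4r\Gamma'(r)$ almost everywhere, so $r^{1/C_4}\Gamma(r)$ is non-increasing. By doubling, we also have $\Gamma(r)\ge cr^2/\mu(B(x,r))$. This gives $\RD$ with $\nu=2+1/C_4$.\qed

\section{Hardy inequality}

\begin{proof}[Proof of Theorem \ref{th:Hardy}]
Let $V=d(o,\cdot)^{-q}$ and $v(r)=\mu(B(o,r))$.

Assume $\RD$ at $o$ with $\nu>q$, and fix $p\in(1,\nu/q)$. As in \cite{L}, we bound the Morrey norm of $V$. If $d(o,x)\ge2r$, then $V\le r^{-q}$ on $B(x,r)$. Otherwise $B(x,r)\subset B(o,3r)$, these two balls have comparable measures, and
\[
\int_{B(o,3r)}V^p\dd\mu\le\sum_{j\ge0}(3r2^{-j-1})^{-pq}\,v(3r2^{-j})\le\frac{v(3r)}{a\,r^{pq}}\sum_{j\ge0}2^{j(pq-\nu)} .
\]
So $N_{p,q,\infty}(V)$ is bounded in terms of $q,b,\eta,a,\nu$, and \eqref{eq:Hardy} follows from \eqref{eq:Morrey}.

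Conversely, apply \eqref{eq:Hardy} to a $1/r$-Lipschitz function lying between $\one_{B(o,r)}$ and $\one_{B(o,2r)}$. By Fubini's theorem and doubling,
\[
\Gamma(r):=\int_0^r\frac{v(s)}{s^{q+1}}\dd s\le\frac1q\int_{B(o,r)}V\dd\mu\le C_5\frac{v(r)}{r^q},
\]
where $C_5$ depends also on $H$. The right-hand side equals $C_5r\Gamma'(r)$ almost everywhere, so $r^{-1/C_5}\Gamma(r)$ is non-decreasing. By doubling, $\Gamma(r)\ge c\,v(r)/r^q$. Hence $\RD$ holds at $o$ with $\nu=q+1/C_5$.
\end{proof}

\end{document}
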